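\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Hypo}[equation]{Hypothesis}
\newtheorem{Cons}[equation]{Consequences}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cO{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dl}{dl}
\newcommand{\Acl}{\Aut_{\mathrm{cl}}}

\begin{document}

\title{Finite $p$-groups with only class preserving automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime. For every $c\geqslant 2$ we construct finite $p$-groups of nilpotency class exactly $c$ all of whose automorphisms are class preserving, and we show that every finite $p$-group is a retract of a $p$-group with this property. More generally, every finite group occurs as the group of permutations induced on the conjugacy classes by the automorphisms of a $p$-group of prescribed nilpotency class.
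\end{abstract}

\section{Introduction}

An automorphism of a finite group $G$ is called class preserving if it maps each element to a conjugate, or equivalently if it fixes each irreducible character. These automorphisms form a normal subgroup $\Acl(G)$ of $\Aut(G)$. Burnside \cite{burnside} discovered that $\Acl(G)$ can be larger than the group of inner automorphisms, his examples being $p$-groups of order $p^6$. This paper deals with the extreme case $\Aut(G)=\Acl(G)$, where $G$ is a $p$-group.

Mann \cite[Question 10]{mann} asked whether such $p$-groups exist, and if so, which groups they are. The condition is restrictive. It forces every normal subgroup to be characteristic, and it has to hold for the many central automorphisms of a nonabelian $p$-group. Examples of nilpotency class two are due to Heineken \cite{heineken}, and examples of class three to Malinowska \cite{malinowska}. The existence of examples of larger class is among the problems raised in Yadav's survey \cite{yadav}, and we know of no earlier example of class greater than three.

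The main goal of this paper is to solve this existence problem for every prime and every class. For $c\geqslant 3$ we exhibit a group of class $c$ on six generators with $\Aut(G)=\Acl(G)$. Its order is $p^{6c-3}$ for odd $p$ and $4^{6c-3}$ for $p=2$. We prove in addition that every finite $p$-group is a retract of a $p$-group with only class preserving automorphisms. We do not classify the groups in Mann's question. Our results show rather that its hypothesis puts no bound on the class or the derived length, and no restriction on the $p$-groups occurring as subgroups or quotients.

It is well known that the action of $\Aut(G)$ on the top of a $p$-group can be prescribed. Heineken and Liebeck \cite{hl} realized every finite group as the quotient of $\Aut(G)$ by the central automorphisms, with $G$ of class two and $p$ odd. Bryant and Kov\'acs \cite{bk} realized every linear group over $\F_p$ of degree at least two on the Frattini quotient. These theorems do not control the action on conjugacy classes of the automorphisms which are trivial on the Frattini quotient. We obtain the corresponding result for that action: $\Aut(G)/\Acl(G)$ can be any finite group, in any class $c\geqslant2$.

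We start from groups whose conjugacy classes are cosets of normal subgroups, called flat groups (see \cite{bl}). Their classes are large enough to absorb the central automorphisms. This mechanism goes back to Burnside's examples, and our groups of class two are semi-extraspecial in the sense of Beisiegel \cite{beisiegel}. The unwanted automorphisms are removed by altering the power map while keeping the commutator map. We then glue copies of such a group along their centres, using a different identification for each copy. The factors are recovered from the commutator map, an idea which has been developed systematically for class two by Wilson \cite{wilson}.

In section 2 we introduce these twisted central products. Section 3 treats class two. In section 4 we construct the groups of class $c\geqslant 3$ from Galois rings, and in section 5 we determine the automorphisms of their twisted central products. In section 6 we adjoin an arbitrary $p$-group acting on the factors. The results are collected in Theorem \ref{main} and \ref{cons}.

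\section{Twisted central products}

Throughout, $p$ is a prime, $q=p^d$ and $K=\F_q$. We regard $K$ as a subring of $\End_{\F_p}(K)$, acting by multiplication. It is its own centralizer there, and its normalizer in $GL_d(p)$ is the group of semilinear bijections, of order $d(q-1)$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The second centre, Frattini subgroup and derived length of $G$ are denoted by $Z_2(G)$, $\Phi(G)$ and $\dl(G)$.

\begin{Defn}\label{twist}
Let $G$ be a finite $p$-group with centre $Z$, written additively, and let $\Gamma$ be a finite group acting faithfully on $Z$ from the left. Let $G^\Gamma$ be the direct product of copies of $G$ indexed by $\Gamma$, permuted by left translation. The map
\[
Z^\Gamma\to Z:\ (z_\gamma)_{\gamma\in\Gamma}\mapsto\sum_{\gamma\in\Gamma}\gamma z_\gamma
\]
is a $\Gamma$-equivariant epimorphism. The quotient $X=X(G,\Gamma)$ of $G^\Gamma$ by its kernel is called the {\bf twisted central product}. The image of the $\gamma$-th copy of $G$ is denoted by $G_\gamma$.
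\end{Defn}

Thus $G_\gamma\cong G$, distinct factors $G_\gamma$ commute, $Z(X)=Z$, and $X/Z$ is the direct product of the groups $G_\gamma/Z$. An element $z$ of the centre of the $\gamma$-th copy becomes $\gamma z\in Z$. The group $X$ has the same nilpotency class as $G$. Moreover $\Gamma$ acts on $X$, extending its action on $Z$, with $\gamma(G_\delta)=G_{\gamma\delta}$.

\begin{Prop}\label{general}
Suppose that $\Aut(G)=\Acl(G)$ and that every automorphism of $X$ permutes the subgroups $G_\gamma$. Then $\Aut(X)=\Acl(X)\rtimes\Gamma$.
\end{Prop}
\begin{proof}
An automorphism of $X$ which stabilizes $G_1$ is class preserving on $G_1$, and so fixes $Z$ pointwise. Let $\alpha\in\Aut(X)$. After composing with an element of $\Gamma$ we may assume that $\alpha(G_1)=G_1$. If $\alpha(G_\gamma)=G_\delta$, then $\delta^{-1}\alpha\gamma$ stabilizes $G_1$ too. Hence $\delta^{-1}\gamma$ is trivial on $Z$, that is, $\delta=\gamma$.

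So $\alpha$ stabilizes each factor. For $x=\prod x_\gamma$ with $x_\gamma\in G_\gamma$ we find $h_\gamma\in G_\gamma$ with $\alpha(x_\gamma)=x_\gamma^{h_\gamma}$. Then $\alpha(x)=x^h$ for $h=\prod h_\gamma$. Finally $\Gamma\cap\Acl(X)=1$, because $\Gamma$ is faithful on the centre.
\end{proof}

To satisfy the second assumption of \ref{general} we let $\Gamma$ act without respecting the field structure of the centre.

\begin{Lemma}\label{action}
Let $d\geqslant 7$ be a multiple of $|\Gamma|$. Then there is an action of $\Gamma$ on $K$ making $K$ a free $\F_p\Gamma$-module, such that $\gamma K\gamma^{-1}\neq K$ in $\End_{\F_p}(K)$ for all $1\neq\gamma\in\Gamma$.
\end{Lemma}
\begin{proof}
Choose any free module structure, giving $\Gamma\leqslant GL_d(p)$. If $\gamma$ has order $k\geqslant 2$, then $K$ is free of rank $d/k$ over $\F_p\langle\gamma\rangle$. Hence the centralizer of $\gamma$ in $\End_{\F_p}(K)$ has dimension $d^2/k\leqslant d^2/2$. So at most $dq\,p^{d^2/2}$ elements of $GL_d(p)$ conjugate $\gamma$ into the normalizer of $K$. Summing over $\gamma\neq 1$, the number of unsuitable conjugating elements is at most
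\[
d^2q\,p^{d^2/2}\leqslant p^{2d+d^2/2}<p^{d^2-d}\leqslant |GL_d(p)|.
\]
Any other element conjugates our action to one of the required kind.
\end{proof}

\begin{Hypo}\label{hyp}
$\Gamma$ is a finite group, $d\geqslant 7$ is a multiple of $|\Gamma|$, and $\Gamma$ acts on $K$ as in \ref{action}. In particular, the fields $\gamma K\gamma^{-1}$, $\gamma\in\Gamma$, are pairwise distinct.
\end{Hypo}

\section{Groups of class two}

Let $d\geqslant 4$ and let $t$ generate the field $K$ over $\F_p$. On $V=K^2$ define
\[
\omega((x,y),(x',y'))=xy'-x'y,\qquad
\pi(x,y)=\tbinom p2xy+x+y^{p^2}+tx^{p^3}.
\]

\begin{Lemma}
There is a group $F$ with centre $Z=F'\cong (K,+)$ and $F/Z\cong V$, such that $[f,f']=\omega(\bar f,\bar f')$ and $f^p=\pi(\bar f)$ for all $f,f'\in F$. Here $\bar f$ is the image of $f$ in $V$.
\end{Lemma}
\begin{proof}
Let $H=K^3$ with product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Its commutator map is $\omega$ and its $p$-th power map is $\binom p2xy$. Let $\tilde V=(\Z/p^2\Z)^{2d}$, and identify $\tilde V/p\tilde V$ with $V$. The pullback of $H$ and $\tilde V$ over $V$ has the central subgroup $K\times p\tilde V$. Factor out the elements
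\[
\bigl(-(x+y^{p^2}+tx^{p^3}),\ p\tilde v\bigr),
\]
where $\tilde v\in\tilde V$ has image $(x,y)$ in $V$. They form a subgroup meeting $K$ trivially, and the quotient has the stated properties.
\end{proof}

For $0\neq v\in V$ the map $\omega(v,\cdot):V\to K$ is surjective with kernel $Kv$. Evaluating at $v$ we obtain:

\begin{Lemma}\label{scalar}
Let $0\neq v\in V$, $u\in V$ and $T\in\End_{\F_p}(K)$. If $\omega(u,\cdot)=T\circ\omega(v,\cdot)$, then $T\in K$ and $u=Tv$. \hfill$\square$
\end{Lemma}

\begin{Theorem}\label{two}
Every automorphism of $F$ is trivial on $V$ and on $Z$. Moreover $\Aut(F)=\Acl(F)$.
\end{Theorem}
\begin{proof}
An automorphism of $F$ induces maps $g$ on $V$ and $h$ on $Z=K$ satisfying
\[
\omega(gv,gw)=h\,\omega(v,w),\qquad \pi(gv)=h\,\pi(v).
\]
For $\lambda\in K$ we get $\omega(g(\lambda v),\cdot)=h\lambda h^{-1}\circ\omega(gv,\cdot)$. By \ref{scalar}, $h\lambda h^{-1}=\lambda^\sigma$ for a field automorphism $\sigma$, and $g(\lambda v)=\lambda^\sigma gv$. Hence $gv=g_0v^\sigma$ with $g_0\in GL_2(K)$, and $hz=Dz^\sigma$ with $D=\det g_0$.

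Write $v^\sigma=(x,y)$ and $g_0v^\sigma=(x_1,y_1)$, so that $x_1,y_1$ are linear forms in $x,y$. The equation for $\pi$ becomes
\[
\tbinom p2x_1y_1+x_1+y_1^{p^2}+tx_1^{p^3}
=D\Bigl(\tbinom p2xy+x+y^{p^2}+t^\sigma x^{p^3}\Bigr).
\]
Since $p^3<q$, this is an identity of polynomials, and we may compare homogeneous components. Degree $1$ gives $x_1=Dx$. Degree $p^2$ gives $y_1=D_1y$ with $D_1^{p^2}=D$. Now $D=\det g_0=DD_1$, so $D_1=D=1$. Degree $p^3$ gives $t^\sigma=t$, so $\sigma=1$.

Thus $g$ and $h$ are trivial. The class of $f\notin Z$ is $fZ$, and the last claim follows.
\end{proof}

\begin{Prop}\label{twoX}
Assume \ref{hyp} and let $X=X(F,\Gamma)$. Then $\Aut(X)=\Acl(X)\rtimes\Gamma$.
\end{Prop}
\begin{proof}
We have $X/Z=W=\bigoplus_\gamma V_\gamma$, with $V_\gamma$ a copy of $V$. The commutator map of $X$ is
\begin{equation}\label{Omega}
\Omega(v,w)=\sum_{\gamma\in\Gamma}\gamma\,\omega(v_\gamma,w_\gamma).
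\end{equation}
For $0\neq v\in W$ let $E(v)$ be the set of all $T\in\End_{\F_p}(K)$ such that $T\circ\Omega(v,\cdot)=\Omega(u,\cdot)$ for some $u\in W$. Restricting this equation to the summands and applying \ref{scalar} we find
\[
E(v)=\bigcap_{v_\gamma\neq0}\gamma K\gamma^{-1}.
\]
By \ref{hyp}, $|E(v)|=q$ if and only if $v$ lies in one of the summands.

If an automorphism of $X$ induces $g$ on $W$ and $h$ on $Z$, then $E(gv)=hE(v)h^{-1}$. So $g$ preserves the union of the summands. A subspace contained in this union lies in a single summand. Hence the automorphism permutes the $V_\gamma$, and therefore the $F_\gamma$. Now apply \ref{general} and \ref{two}.
\end{proof}

\section{Groups over Galois rings}

Let $c\geqslant3$ and $d\geqslant 3$. Put $\ell=p$ if $p$ is odd, and $\ell=4$ if $p=2$. Let $\cO$ be the ring of integers in the unramified extension of $\Q_p$ of degree $d$, so that $\cO/p\cO=K$. Let $\phi$ be its Frobenius automorphism. By Hensel's lemma, every automorphism of a nonzero finite quotient ring of $\cO$ is induced by a power of $\phi$. We set $S=\cO/\ell\cO$ and denote by $S_0=(\ell/p)S\cong K$ its unique minimal ideal.

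The map $e(x)=\exp(\ell x)$ is an isomorphism from $(\cO,+)$ onto $1+\ell\cO$. Write $e(x)=1+\ell\epsilon(x)$. Then $\epsilon$ is a bijection of $\cO$ commuting with $\phi$. Since $\ell^{n-1}/n!\in p\Z_p$ for $n\geqslant 2$, the exponential series gives
\begin{equation}\label{eps}
\epsilon(x)\cO=x\cO,\qquad \epsilon(\ell^kx)\equiv\ell^kx\pmod{\ell^{k+1}}\quad\text{for }k\geqslant1.
\end{equation}
Choose $t\in\cO$ whose residue generates $K$ over $\F_p$, and put
\[
\tau(x)=x^\phi+tx^{\phi^2}.
\]

\begin{Lemma}\label{indep}
If $c_0,c_1,c_2\in\cO$ and $c_0y+c_1y^\phi+c_2y^{\phi^2}\equiv0\pmod\ell$ for all $y\in\cO$, then all $c_i$ are divisible by $\ell$. Moreover $\tau$ is not $\cO$-linear on $S_0$.
\end{Lemma}
\begin{proof}
If some $c_i$ is not divisible by $\ell$, divide by the largest power of $p$ dividing all three and reduce modulo $p$. This gives a nonzero polynomial of degree at most $p^2<q$ vanishing on $K$, which is impossible. On $S_0\cong K$ the map $\tau$ is $x\mapsto x^p+tx^{p^2}$, and this is not $K$-linear for the same reason.
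\end{proof}

\begin{Defn}\label{defM}
Take two copies $\{a(x)\}$ and $\{b(y)\}$ of the additive group $\cO/\ell^c\cO$, written multiplicatively, and form their semidirect product with
\[
b(y)^{a(x)}=b(e(x)y).
\]
The elements $a(\ell^{c-1}x)$ and $b(\ell^{c-1}y)$ are central. Let $M=M(c,d)$ be the quotient obtained by imposing
\begin{equation}\label{glue}
a(\ell^{c-1}x)=b(\ell^{c-1}\tau(x))\qquad(x\in\cO).
\end{equation}
We write $B=b(\cO)$, and $z(x)=b(\ell^{c-1}x)$ for $x\in S$.
\end{Defn}

The relations \eqref{glue} factor out a central subgroup of order $\ell^d$ which meets $b(\cO)$ trivially. Thus $B\cong\cO/\ell^c\cO$, the group $M/B\cong\cO/\ell^{c-1}\cO$ acts faithfully on $B$, and $|M|=\ell^{d(2c-1)}$. For $g=a(x)b(y)$ one calculates
\begin{equation}\label{comm}
[g,a(s)]=b(\ell\epsilon(s)y),\qquad [g,b(w)]=b(-\ell\epsilon(x)w).
\end{equation}
Of the two ideals $\ell x\cO$ and $\ell y\cO$, one contains the other. So \eqref{eps} and \eqref{comm} imply:

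\begin{Lemma}\label{structure}
For $g=a(x)b(y)$ we have $[g,M]=b(\ell x\cO+\ell y\cO)$, and the conjugacy class of $g$ is $g[g,M]$. The $k$-th term of the lower central series is $b(\ell^{k-1}\cO)$ for $k\geqslant2$, so $M$ has class $c$. Moreover
\[
Z:=Z(M)=z(S),\qquad Z_2(M)=a(\ell^{c-2}\cO)b(\ell^{c-2}\cO),
\]
\[
\Phi(M)=a(p\cO)b(p\cO),\qquad \Psi:=M'M^\ell=a(\ell\cO)b(\ell\cO).
\]
In particular $M$ has $2d$ generators. \hfill$\square$
\end{Lemma}

\begin{Lemma}\label{central}
Every automorphism of $M$ which is trivial on $M/Z$ is class preserving.
\end{Lemma}
\begin{proof}
It has the form $g\mapsto g\delta(g)$ for a homomorphism $\delta:M\to Z$. As $Z$ has exponent $\ell$, the map $\delta$ is trivial on $\Psi$. If $g\notin\Psi$, then $[g,M]\geqslant b(\ell^2\cO)\geqslant Z$, because $c\geqslant 3$. So $g\delta(g)$ is conjugate to $g$ by \ref{structure}.
\end{proof}

Let $x_0\in\Z_p$ be given by $e(x_0)=1+\ell$, and put $a_0=a(x_0)$. Then $[b,a_0]=b^\ell$ for all $b\in B$.

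\begin{Lemma}\label{char}
$B$ is a characteristic subgroup of $M$.
\end{Lemma}
\begin{proof}
The centralizer $C$ of $M'=b(\ell\cO)$ consists of the elements $\langle x,y\rangle:=a(\ell^{c-2}x)b(y)$. Reducing $x$ and $y$ modulo $\ell$ identifies $C/M'$ with $S^2$. By \eqref{eps}, \eqref{glue} and \eqref{comm} we have $C'\leqslant Z$ and
\begin{equation}\label{inC}
[\langle x,y\rangle,\langle x',y'\rangle]=z(x'y-xy'),\qquad
\langle x,y\rangle^\ell=b(\ell y)\,z\bigl(\tau(x)+\tbinom\ell2xy\bigr).
\end{equation}

Let $\alpha\in\Aut(M)$. Then $M'\leqslant\alpha(B)\leqslant C$, and $L=\alpha(B)/M'$ is a subgroup of $S^2$ isomorphic to $(\Z/\ell\Z)^d$. It contains an element $(x_1,y_1)$ of order $\ell$, so $x_1$ or $y_1$ is a unit. Since $\alpha(B)$ is abelian, \eqref{inC} shows that $L\subseteq S\cdot(x_1,y_1)$. Comparing orders gives equality. We have to prove that $x_1=0$.

Both $a_0$ and $\alpha(a_0)$ act on $M'$ as the $(1+\ell)$-th power. Hence $\alpha(a_0)=a_0w$ for some $w=\langle w_1,w_2\rangle\in C$. For $g=\langle x,y\rangle\in\alpha(B)$ we obtain
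\[
g^\ell=[g,a_0w]=[g,w][g,a_0]^w=z(w_1y-w_2x)\,b(\ell y).
\]
Together with \eqref{inC} this yields
\[
\tau(sx_1)+\tbinom\ell2s^2x_1y_1=s(w_1y_1-w_2x_1)\qquad\text{for all }s\in S.
\]
Suppose that $x_1\neq0$, and choose an ideal $I$ of $S$ with $Ix_1=S_0$. For $s\in I$ the second term on the left vanishes, since $p$ divides $\binom\ell2$. Therefore $\tau$ is $\cO$-linear on $S_0$, contrary to \ref{indep}.
\end{proof}

\begin{Theorem}\label{high}
Every automorphism of $M$ agrees modulo $Z$ with an inner automorphism. Hence $\Aut(M)=\Acl(M)$.
\end{Theorem}
\begin{proof}
Let $\alpha\in\Aut(M)$. By \ref{char} we have $\alpha(b(y))=b(\beta y)$ for an additive automorphism $\beta$ of $\cO/\ell^c\cO$. This map normalizes the group $1+\ell\cO$ of multiplications induced by $M$. So for each $s\in\cO$ there is $s'\in\cO$ with $\beta(1+\ell s)\beta^{-1}=1+\ell s'$, that is,
\[
\beta(sy)\equiv s'\beta(y)\pmod{\ell^{c-1}}\qquad\text{for all }y.
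\]
Thus $s\mapsto s'$ induces a ring automorphism of $\cO/\ell^{c-1}\cO$, which is given by a power $\sigma$ of $\phi$. For a suitable unit $v\in\cO$ we get
\begin{equation}\label{onB}
\beta(y)\equiv vy^\sigma\pmod{\ell^{c-1}},\qquad \alpha(z(y))=z(vy^\sigma).
\end{equation}

It follows too that $\alpha(a(x))$ acts on $B$ as multiplication by $e(x^\sigma)$. Since $M/B$ is faithful on $B$, we may write
\[
\alpha(a(x))=a(x^\sigma)b(\eta(x)),\qquad \eta(x)\in\cO.
\]
Put $u=\eta(x_0)$. The elements $\alpha(a(x))$ and $\alpha(a_0)=a_0b(u)$ commute. This means that $(1+\ell)\eta(x)+u\equiv e(x^\sigma)u+\eta(x)$ modulo $\ell^c$, and so
\begin{equation}\label{onA}
\eta(x)\equiv\epsilon(x^\sigma)u\pmod{\ell^{c-1}}.
\end{equation}

Next we apply $\alpha$ to the relation \eqref{glue}. Put $n=\ell^{c-1}$ and $N=\sum_{i=0}^{n-1}e(x^\sigma)^i$. Then $N\equiv0$ modulo $\ell$, and by \eqref{eps}
\[
N\epsilon(x^\sigma)=\epsilon(nx^\sigma)\equiv nx^\sigma\pmod{\ell^c}.
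\]
Hence \eqref{onA} gives
\[
\alpha(a(x))^n=a(nx^\sigma)\,b(N\eta(x))=z\bigl(\tau(x^\sigma)+ux^\sigma\bigr).
\]
On the other hand $a(x)^n=z(\tau(x))$, which $\alpha$ maps to $z(v\tau(x)^\sigma)$. With $y=x^\sigma$ we conclude that
\[
-uy+(v-1)y^\phi+(vt^\sigma-t)y^{\phi^2}\equiv0\pmod\ell\qquad\text{for all }y\in\cO.
\]
By \ref{indep} we have $u\equiv0$, $v\equiv1$ and $t^\sigma\equiv t$ modulo $\ell$. The last congruence forces $\sigma=1$.

Write $v=e(s)$ and $u=\ell w$. Conjugation by $a(s)b(-w)$ sends $b(y)$ to $b(vy)$ and $a(x)$ to $a(x)b(\epsilon(x)u)$. By \eqref{onB} and \eqref{onA} it agrees with $\alpha$ modulo $Z$. The second claim now follows from \ref{central}.
\end{proof}

\begin{Example}
For $d=3$ the group $M$ has six generators, class $c$ and order $\ell^{6c-3}$. In particular, for each odd prime $p$ there is a group of order $p^{21}$ and class four all of whose automorphisms are class preserving.
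\end{Example}

\section{Central products of higher class}

Assume \ref{hyp} and let $M=M(c,d)$. We identify its centre $Z$ with $S\cong(\Z/\ell\Z)^d$. An $\F_p$-basis of $K$ permuted by $\Gamma$ lifts to a $\Z/\ell\Z$-basis of $S$, so the action of $\Gamma$ lifts to $Z$. Multiplication by $\ell/p$ identifies $K$ with $S_0$, compatibly with the actions of both $\Gamma$ and $\cO$. Thus the fields $\gamma K\gamma^{-1}$ are pairwise distinct as rings of operators on $S_0$.

Define $\rho=(\rho_1,\rho_2):M\to S^2$ by $\rho(a(x)b(y))=(\epsilon(x),y)$. This is an epimorphism with kernel $\Psi\geqslant Z_2(M)$. For $u=a(\ell^{c-2}x)b(\ell^{c-2}y)\in Z_2(M)$ and $g\in M$, formula \eqref{comm} gives
\begin{equation}\label{pairing}
[u,g]=z\bigl(y\rho_1(g)-x\rho_2(g)\bigr).
\end{equation}
So $[u,g]$ is an $S$-linear function of $\rho(g)$. In particular $Z_2(M)$ is abelian.

\begin{Prop}\label{highX}
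Let $X=X(M,\Gamma)$. Then $\Aut(X)=\Acl(X)\rtimes\Gamma$.
\end{Prop}
\begin{proof}
By \ref{general} and \ref{high} it suffices to show that each $\alpha\in\Aut(X)$ permutes the factors $M_\gamma$. We write elements of $X$ as $x=\prod x_\gamma$ with $x_\gamma\in M_\gamma$. The components are unique modulo $Z$, and $[x,X]=\prod[x_\gamma,M_\gamma]$.

If $x\notin\Phi(X)$, then some $x_\gamma$ lies outside $\Phi(M_\gamma)$, and $[x_\gamma,M_\gamma]=M_\gamma'$ by \ref{structure}. Hence the subgroups $M_\gamma'$ are precisely the minimal members of $\{[x,X]\mid x\notin\Phi(X)\}$. They are distinct, since $M'>Z$. Therefore $\alpha(M_\gamma')=M'_{\gamma^*}$ for a permutation $\gamma\mapsto\gamma^*$ of $\Gamma$. The elements $x$ with $[x,X]\leqslant M'_\gamma$ form the subgroup $M_\gamma Z_2(X)$. Consequently
\begin{equation}\label{almost}
\alpha(M_\gamma)Z_2(X)=M_{\gamma^*}Z_2(X).
\end{equation}

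Fix $\gamma\neq\delta$ and put $\kappa=\gamma^*$, $\lambda=\delta^*$. Let $g\in\alpha(M_\gamma)$ and $h\in\alpha(M_\delta)$. By \eqref{almost} we have $g_\nu\in Z_2(M_\nu)$ for $\nu\neq\kappa$, and $h_\nu\in Z_2(M_\nu)$ for $\nu\neq\lambda$. Since $g$ and $h$ commute and $Z_2(M)$ is abelian, we get
\[
[h_\kappa,g_\kappa]=[g_\lambda,h_\lambda]\in Z.
\]
By \eqref{pairing}, for fixed $h$ the left hand side depends only on $\rho(g_\kappa)$, and for fixed $g$ the right hand side depends only on $\rho(h_\lambda)$. Both $\rho(g_\kappa)$ and $\rho(h_\lambda)$ run through all of $S^2$, by \eqref{almost}. The common value therefore defines a biadditive map $\Theta:S^2\times S^2\to Z$. Recalling how the centres of the factors are identified with $Z$, we see that
\[
\Theta(su,w)=\kappa s\kappa^{-1}\,\Theta(u,w),\qquad
\Theta(u,s'w)=\lambda s'\lambda^{-1}\,\Theta(u,w)\qquad(s,s'\in S).
\]

Suppose that $\Theta\neq0$. Then for some $w$ the set $\Theta(S^2,w)$ is the image under $\kappa$ of a nonzero ideal of $S$. So it contains $\kappa S_0=S_0$. Evaluating $\Theta(su,s'w)$ in two ways shows that $\kappa s\kappa^{-1}$ and $\lambda s'\lambda^{-1}$ commute on $S_0$. As $K$ is its own centralizer, $\kappa K\kappa^{-1}=\lambda K\lambda^{-1}$, which contradicts \ref{hyp}.

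Thus $\Theta=0$. By \eqref{pairing}, $h_\kappa\in Z$ for all $h\in\alpha(M_\delta)$. This holds for every $\kappa\neq\lambda$, and so $\alpha(M_\delta)=M_\lambda$.
\end{proof}

\section{$p$-groups as retracts}

Assume \ref{hyp} again, and return to the group $X=X(F,\Gamma)$ of section 3. We keep the notation $W=X/Z$ and write $\Omega$ for the commutator map \eqref{Omega}. It is $\Gamma$-equivariant, and $\Omega(W,v)=Z$ for all $0\neq v\in W$. Let $P$ be a normal $p$-subgroup of $\Gamma$, and put
\[
Y=X\rtimes P.
\]
This is a $p$-group, and $\Gamma$ acts on it by conjugation inside $X\rtimes\Gamma$.

Both $W$ and $Z$ are free modules over the group algebra of every subgroup of $\Gamma$. In particular their first cohomology vanishes on every subgroup. If $x\in\Gamma$ and $N$ is the sum of the elements of $\langle x\rangle$, then on each of the two modules $N$ has kernel equal to the image of $1-x$, and image equal to the fixed space of $x$.

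\begin{Lemma}\label{Xchar}
$X$ is a characteristic subgroup of $Y$.
\end{Lemma}
\begin{proof}
Let $n=|\Gamma|$. Elements of $X$ have centralizers of order at least $|X:Z|=q^{2n}$. An element $y\notin X$ acts on $W$ and $Z$ as some $1\neq x\in P$. By freeness, and since $|P|\leqslant d<q^{1/2}$,
\[
|C_Y(y)|\leqslant|P|\,|C_W(x)|\,|C_Z(x)|\leqslant|P|\,q^{n}q^{1/2}<q^{2n}.
\]
So $X$ is determined by centralizer orders.
\end{proof}

\begin{Lemma}\label{norm}
Let $\alpha\in\Aut(Y)$ be trivial on $P$, $W$ and $Z$. Then $\alpha$ is class preserving.
\end{Lemma}
\begin{proof}
There is a $P$-homomorphism $\delta:W\to Z$ with $\alpha(f)=\delta(\bar f)f$ for $f\in X$. Let $y=fx$ with $f\in X$, $x\in P$, and put $v=\bar f$. Then $\alpha(y)=\delta(v)y$.

For $k\in C_X(x)$ and $z\in Z$ we have
\[
(zk)\,y\,(zk)^{-1}=\bigl(\Omega(\bar k,v)+(1-x)z\bigr)\,y,
\]
where the bracket is an element of $Z$, written additively. Let $N$ be the sum of the elements of $\langle x\rangle$. Since $H^1(\langle x\rangle,Z)=0$, the group $C_X(x)$ maps onto $C_W(x)=NW$. Also $(1-x)Z$ is the kernel of $N$ on $Z$. So it is enough to find $w\in W$ such that
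\[
N\,\Omega(Nw,v)=N\delta(v).
\]
By equivariance, $N\,\Omega(Nw,v)=\Omega(Nw,Nv)=N\,\Omega(w,Nv)$. If $Nv\neq0$, choose $w$ with $\Omega(w,Nv)=\delta(v)$. If $Nv=0$, then $N\delta(v)=\delta(Nv)=0$, and $w=0$ will do.
\end{proof}

\begin{Prop}\label{retract}
$\Aut(Y)/\Acl(Y)\cong\Gamma/P$.
\end{Prop}
\begin{proof}
Let $\alpha\in\Aut(Y)$. By \ref{Xchar} and \ref{twoX} we may compose $\alpha$ with an element of $\Gamma$ and assume that it is class preserving on $X$. Then $\alpha$ is trivial on $W$ and $Z$. So $y$ and $\alpha(y)$ act alike on $W$, for all $y\in Y$. Since $P$ is faithful on $W$, the automorphism $\alpha$ is trivial on $Y/X$.

The vanishing of $H^1(P,W)$ and $H^1(P,Z)$ implies that the complements $P$ and $\alpha(P)$ of $X$ are conjugate under $X$. Conjugation by an element of $X$ is trivial on $Y/X$, $W$ and $Z$. We may thus assume in addition that $\alpha(P)=P$, and then $\alpha$ fixes $P$ pointwise. By \ref{norm} it is class preserving.

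This proves that $\Gamma$ maps onto $\Aut(Y)/\Acl(Y)$. The kernel contains $P$, which acts by inner automorphisms. Conversely let $\gamma$ be in the kernel and take $f\in F_1\setminus Z$. The $Y$-conjugates of $f$ lie in the factors $F_x$ with $x\in P$, whereas $\gamma(f)\in F_\gamma\setminus Z$. Hence $\gamma\in P$.
\end{proof}

\begin{Lemma}\label{derived}
$\dl(Y)=\dl(P)+2$.
\end{Lemma}
\begin{proof}
Let $k=\dl(P)$. Then $Y^{(k)}\leqslant X$, so $\dl(Y)\leqslant k+2$. Choose $x_j\in P^{(j)}\setminus P^{(j+1)}$ for $0\leqslant j<k$, and put
\[
\theta=(x_{k-1}-1)\cdots(x_0-1)\in\F_pP.
\]
A nonempty subproduct of $x_{k-1}\cdots x_0$ with smallest index $j$ lies outside $P^{(j+1)}$. So the coefficient of $1$ in $\theta$ is $\pm1$, and $\theta\neq 0$. Every nonzero left ideal of $\F_pP$ contains $N=\sum_{x\in P}x$.

Taking commutators successively with $x_0,\ldots,x_{k-1}$ shows that the image of $Y^{(k)}$ in $W$ contains $\theta W$. Being a submodule, it contains $NW$. For $Nv\neq0$ we have $\Omega(NW,Nv)=N\,\Omega(W,Nv)=NZ\neq0$. Hence $Y^{(k)}$ is nonabelian.
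\end{proof}

There are infinitely many choices for $d$ in \ref{hyp}, and they give groups of different orders. So \ref{twoX}, \ref{highX}, \ref{retract} and \ref{derived} together prove our main result:

\begin{Theorem}\label{main}
Let $p$ be a prime and let $\Gamma$ be a finite group.
\begin{enumerate}
\item[1)] For every $c\geqslant2$ there are infinitely many finite $p$-groups $G$ of nilpotency class $c$ with $\Aut(G)=\Acl(G)\rtimes\Gamma$.
\item[2)] For every normal $p$-subgroup $P$ of $\Gamma$ there are infinitely many finite $p$-groups $G=X\rtimes P$, with $X$ of class two, such that $\Aut(G)/\Acl(G)\cong\Gamma/P$ and $\dl(G)=\dl(P)+2$. \hfill$\square$
\end{enumerate}
\end{Theorem}

Taking $\Gamma=1$ in part 1), and $\Gamma=P$ in part 2), we obtain:

\begin{Cons}\label{cons}
Let $p$ be any prime.
\begin{enumerate}
\item[1)] For every $c\geqslant 2$ there are finite $p$-groups of class $c$ all of whose automorphisms are class preserving.
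\item[2)] Every finite $p$-group is a retract, and hence both a subgroup and a quotient, of a finite $p$-group all of whose automorphisms are class preserving. Every derived length $k\geqslant2$ occurs among such groups.
\item[3)] The statements 1) and 2) hold also for the finite $p$-groups in which every normal subgroup is characteristic.
\end{enumerate}
\end{Cons}

\end{document}
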